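\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\GL}{{\rm GL}^+(d)}
\newcommand{\vv}{{\bm v}}
\newcommand{\ww}{{\bm w}}
\newcommand{\ee}{{\bm e}}
\newcommand{\nn}{{\bm n}}
\newcommand{\yy}{{\bm y}}
\newcommand{\ff}{{\bm f}}
\newcommand{\GR}{{\bm g}}
\newcommand{\FF}{{\bm F}}
\newcommand{\GG}{{\bm G}}
\newcommand{\TT}{{\bm T}}
\newcommand{\DD}{{\bm D}}
\newcommand{\sg}{{\bm\sigma}}
\newcommand{\ph}{{\bm\phi}}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dt}{{\rm D}_t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
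\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\noindent{\LARGE\bf Thermo-viscoelastic simple solids at finite strains:\\[.3em]
global strong solutions, and uniqueness\\[.3em] in two dimensions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the finite-strain dynamics of heat-conducting Kelvin--Voigt solids
with no higher gradients in the stored energy or in the viscous stress. The
stored energy is an arbitrary smooth frame-indifferent function on $\GL$. The
viscous stress is a frame-indifferent linear law plus a local monotone term
which keeps the strain rate below a prescribed bound. In two and three
dimensions, for periodic bodies and for isotropic bodies with slip walls, we
construct global strong solutions for data of any size. They conserve energy
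and come from bi-Lipschitz deformations. In two dimensions every weak solution
coincides with the strong one, which depends H\"older continuously on the
data. For this class of simple materials, this answers J.\,M.~Ball's question
on global existence and uniqueness in the plane.

\medskip
\noindent{\bf Mathematics Subject Classification.} 35Q74, 35Q79, 74D10, 74F05,
74H20, 74H25.

\medskip
\noindent{\bf Keywords.} Kelvin--Voigt viscoelasticity, simple materials, frame
indifference, large strains, thermal coupling, strong solutions, uniqueness.
\end{abstract}

\section{Introduction}

Ball \cite[Problem 12]{Ball} asked for a proof of global existence and
uniqueness in a properly formulated dynamic theory of nonlinear elasticity.
A basic candidate is the Kelvin--Voigt {\it simple} material, whose stress
depends only on the deformation gradient, its rate, and temperature. For the
theory to be properly formulated, both the elastic and the viscous stress must
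be frame indifferent \cite{Antman}, and the deformation must remain invertible.
In one dimension such a theory is available \cite{AS}. In more dimensions, the
recent papers \cite{BKK,Machill,Tzavaras} still record even the existence of
weak solutions as open.

In the {\it Lagrangian} description, frame-indifferent simple materials have
been treated for short times or near equilibrium \cite{LM,PF}, and by
measure-valued solutions \cite{Demoulini}. The large-data theories of weak
solutions \cite{FD,KLST,Tvedt} use viscous stresses which are not frame
indifferent, and they do not ensure $\det\FF>0$. The closest of these to our
result is by Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST}. For the
viscous stress $\pl_t\FF$ and semiconvex stored energies, they showed that
$H^1$-regularity of $\FF$ propagates and yields uniqueness in two dimensions.
Frame indifference and local invertibility have been obtained together by
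adding a second gradient to the stored energy \cite{BKS,MR}.

In the {\it Eulerian} description, Roub\'\i\v cek \cite{Roub} constructed weak
solutions of the full thermodynamic system by adding a hyper-stress
$\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv)$ with $p>d$ to the viscous stress.
This makes the velocity Lipschitz continuous in space, but the material is no
longer simple. Uniqueness was left open even with this term.

We work with the system of \cite{Roub} for $\nu=0$, and prove both existence and
uniqueness. The structural assumption is that the viscous stress becomes
infinite as $|\ee(\vv)|$ approaches some value $K$. The value $K$ is arbitrary,
and the viscous law may be exactly linear up to any smaller threshold.
Theorem~\ref{thm} has the following features:
\begin{itemize}
\item[---] The material is simple and frame indifferent. No convexity,
coercivity or growth condition in $\FF$ is imposed on the stored energy.
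\item[---] For $d=2,3$ there is a global solution with
$\FF\in L^\infty(I;H^1)$ and $\pl_t\vv,\nabla^2\vv\in L^2$. Its deformation is
globally injective and bi-Lipschitz, and it obeys the first and the second law
of thermodynamics.
\item[---] For $d=2$ it is the only weak solution, and it is stable under
perturbations of the data.
\end{itemize}
To our knowledge, this is the first global well-posedness theorem with large
data for a frame-indifferent simple Kelvin--Voigt solid in more than one
dimension. It does not settle Ball's problem in full. Purely linear viscosities
are not covered. For $d=3$ we obtain uniqueness only under a symmetry or an
extra integrability condition, see Remark~\ref{rem-3D}. Moreover, the elastic
stress is assumed to be bounded as a function of temperature, and the boundary
conditions are periodic or of the slip type.

The proof rests on the fact that, in Eulerian coordinates, the spin drops out
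of the estimates for $|\FF|$, $|\FF^{-1}|$ and $|\nabla\FF|$, while the viscous
stress is monotone in $\ee(\vv)$. A bound on $\ee(\vv)$ is therefore enough to
close a second-order estimate, and a Lipschitz bound on $\vv$ is never needed.
Several tools are borrowed. The use of $H^1$-regularity of $\FF$ together with
Yudovich's argument \cite{Yud} comes from \cite{KLST}. Rapidly growing or
singular viscous stresses were used for compressible fluids by Mamontov
\cite{Mam} and by Feireisl, Liao and M\'alek \cite{FLM}, and limiting
constitutive laws in small-strain viscoelasticity are studied in \cite{BPSS}.
The tests by $\pl_t\vv$ and $\Delta\vv$ are standard for non-Newtonian fluids
\cite{MNRR}. The semi-Galerkin scheme follows \cite{Roub}, and the first
temperature estimate follows \cite{BG}.

\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$\vv$ & velocity & $\TT$, $\DD$ & elastic and viscous Cauchy stress\\
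$\ee(\vv)$ & symmetric part of $\nabla\vv$ & $\sg=\TT+\DD$ & total Cauchy stress\\
$\FF$ & deformation gradient & $u$, $\eta$, $c$ & internal energy, entropy, heat capacity\\
$\varrho$, $\theta$ & density, temperature & $\V$, $\zeta$ & linear viscosity, rate-limiting potential\\
$\GR$ & bulk load & $\|\cdot\|_p$, $\|\cdot\|$ & norms in $L^p(\Om)$ and $L^2(\Om)$\\\hline
\end{tabular}

\smallskip{\sl Table 1.} Basic notation.
\end{center}

Section~\ref{sec-model} describes the model. Section~\ref{sec-anal} states and
proves the theorem, and Section~\ref{sec-ex} gives examples. The facts needed
at a curved boundary are proved in the Appendix.

\section{The model and its energetics}\label{sec-model}

\subsection{Kinematics}

Let $d\in\{2,3\}$ and $I=[0,T]$, with $T>0$ arbitrary. We consider two
geometries:
\begin{itemize}
\item[(P)] $\Om=\R^d/\mathbb Z^d$. Then $\Ga=\emptyset$ and all boundary
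conditions are void.
\item[(S)] $\Om\subset\R^d$ is a smooth bounded domain, with boundary $\Ga$ and
outer normal $\nn$.
\end{itemize}
We write $(\nabla\vv)_{ij}=\pl_jv_i$ and $\Dt=\pl_t+\vv{\cdot}\nabla$, and we
sum over repeated indices. The deformation gradient satisfies
$\Dt\FF=(\nabla\vv)\FF$. The referential density is normalized to $1$, so that
\begin{equation}\label{cont}
\varrho=1/\det\FF\qquad\text{and}\qquad\pl_t\varrho+\dv(\varrho\vv)=0 .
\end{equation}

\subsection{Constitutive relations and the governing system}

The referential free energy is
$\psi(\FF,\theta)=\varphi(\FF,\theta)+c_0\theta(1-\ln\theta)$. It determines
\begin{equation}\label{const}
\TT=\varrho\,\varphi_\FF\FF^\top,\quad
u=\varrho(\varphi-\theta\varphi_\theta+c_0\theta),\quad
\eta=\varrho(c_0\ln\theta-\varphi_\theta),\quad
c=u_\theta=\varrho(c_0-\theta\varphi_{\theta\theta}).
\end{equation}
The viscous stress is
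\begin{equation}\label{visc}
\DD(\FF,E)=\V(\FF)E+\zeta'(E),\qquad \zeta(E)=z(|E|),\qquad
E\in\R^{d\times d}_{\rm sym},\ |E|<K,
\end{equation}
where $|\cdot|$ is the Frobenius norm. With
$\sg=\TT(\FF,\theta)+\DD(\FF,\ee(\vv))$, the system reads
\begin{subequations}\label{sys}
\begin{align}
&\varrho\,\Dt\vv=\dv\sg+\varrho\GR,\label{sys-v}\\
&\Dt\FF=(\nabla\vv)\FF,\label{sys-F}\\
&\pl_tu+\dv(u\vv)=\kappa\Delta\theta+\sg{:}\ee(\vv).\label{sys-u}
\end{align}
\end{subequations}
We prescribe $(\vv,\FF,\theta)|_{t=0}=(\vv_0,\FF_0,\theta_0)$ and, on $\Ga$,
\begin{equation}\label{BC}
\vv{\cdot}\nn=0,\qquad \sg\nn\parallel\nn,\qquad\pl_\nn\theta=0 .
\end{equation}
Here $\parallel$ means ``is a multiple of''. Material symmetries are expressed by
\begin{equation}\label{sym}
\varphi(Q\FF R,\theta)=\varphi(\FF,\theta),\qquad
\V(Q\FF R)[QEQ^\top]=Q\,(\V(\FF)E)\,Q^\top .
\end{equation}
The material is {\it frame indifferent} if \eqref{sym} holds for
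$Q\in{\rm SO}(d)$ and $R=\mathbb I$. Then $\TT$ is symmetric, and $\sg$
transforms correctly under time-dependent rotations, as required in
\cite{Antman}. It is {\it isotropic} if \eqref{sym} holds for all
$Q,R\in{\rm O}(d)$ with $\det Q=\det R$.

\subsection{Energetics}

Let the fields be smooth. Testing \eqref{sys-v} by $\vv$ gives
\begin{equation}\label{kin}
\Big[\int_\Om\frac\varrho2|\vv|^2\Big]_0^t+\int_0^t\!\!\int_\Om\sg{:}\ee(\vv)
=\int_0^t\!\!\int_\Om\varrho\GR{\cdot}\vv .
\end{equation}
Adding the integral of \eqref{sys-u} gives the total energy balance
\begin{equation}\label{tot}
\Big[\int_\Om\frac\varrho2|\vv|^2+u\Big]_0^t=\int_0^t\!\!\int_\Om\varrho\GR{\cdot}\vv .
\end{equation}
By \eqref{cont} and \eqref{sys-F}, we have
$\pl_tu+\dv(u\vv)=c\,\Dt\theta+(\TT-\theta\TT_\theta){:}\ee(\vv)$. Hence
\eqref{sys-u} is equivalent to
\begin{equation}\label{heat}
c\,\Dt\theta-\kappa\Delta\theta=(\DD+\theta\TT_\theta){:}\ee(\vv),
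\end{equation}
and division by $\theta>0$ yields the entropy balance
\begin{equation}\label{entropy}
\pl_t\eta+\dv(\eta\vv-\kappa\nabla\ln\theta)
=\frac{\DD{:}\ee(\vv)}\theta+\kappa|\nabla\ln\theta|^2 .
\end{equation}

\section{The analysis -- existence and uniqueness for \eqref{sys}}\label{sec-anal}

\subsection{Weak and strong solutions, and the main result}

Our assumptions are the following.
\begin{itemize}
\item[(A1)] $c_0,\kappa>0$. The functions $\varphi:\GL\times[0,\infty)\to\R$
and $\V$ are smooth and frame indifferent. Each $\V(\FF)$ is a symmetric
positive definite operator on $\R^{d\times d}_{\rm sym}$.
\item[(A2)] For each compact $\mathcal K\subset\GL$ there is $C$ such that, on
$\mathcal K\times[0,\infty)$,
\[
|\pl_\FF^i\pl_\theta^j\varphi|\le C(1+\theta)^{-j}\quad(0\le i,j\le2)
\qquad\text{and}\qquad c_0-\theta\varphi_{\theta\theta}\ge1/C .
\]
\item[(A3)] $\zeta$ is smooth on $\{|E|<K\}$, and $z$ is convex with
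$z(0)=z'(0)=0$. For some $a\ge6$, the quantity $(K-r)^{a+2}z''(r)$ stays
between two positive constants as $r\to K$.
\item[(A4)] $\vv_0\in C^\infty(\overline\Om;\R^d)$ with $\max|\ee(\vv_0)|<K$,
$\FF_0\in C^\infty(\overline\Om;\GL)$, $0\le\theta_0\in L^2(\Om)$, and
$\GR\in L^2(I{\times}\Om;\R^d)$.
\item[(A5)] In case (S), the material is isotropic, and on $\Ga$ we have
$\vv_0{\cdot}\nn=0$, $\ee(\vv_0)\nn\parallel\nn$ and
$\FF_0\FF_0^\top\nn\parallel\nn$.
\end{itemize}
If $\varphi$ does not depend on $\theta$, then (A2) holds automatically. We put
\[
h(E)=\sqrt{1+\zeta(E)},
\]
and let $M$ be an upper bound for
$\|\FF_0\|_{H^1}$, $\|\FF_0^{\pm1}\|_\infty$, $\|\vv_0\|$, $\|h(\ee(\vv_0))\|$,
$\|\theta_0\|$ and $\|\GR\|_{L^2(I\times\Om)}$.

\begin{definition}\label{def}
A triple $(\vv,\FF,\theta)$ is a {\rm weak solution} if the following holds,
with $\varrho=1/\det\FF$.
\begin{itemize}
\item[\rm(a)] $\vv\in L^\infty(I;H^1)$, $\vv{\cdot}\nn=0$, $|\ee(\vv)|<K$ a.e.,
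and $\zeta'(\ee(\vv))\in L^1(I{\times}\Om)$. The field $\FF$ is measurable with
values in a compact subset of $\GL$. Moreover,
$0\le\theta\in L^2(I{\times}\Om)$ and $\ln(1+\theta)\in L^2(I;H^1)$.
\item[\rm(b)] For all $\ph,\bm\Phi,\phi$ of class $C^1(I{\times}\overline\Om)$
which vanish at $t=T$, with $\ph{\cdot}\nn=0$,
\begin{align*}
&\int_0^T\!\!\int_\Om\varrho\vv{\cdot}\Dt\ph-\sg{:}\ee(\ph)+\varrho\GR{\cdot}\ph
=-\int_\Om\varrho_0\vv_0{\cdot}\ph(0),\\
&\int_0^T\!\!\int_\Om\FF{:}(\Dt\bm\Phi+\bm\Phi\dv\vv)+(\nabla\vv)\FF{:}\bm\Phi
=-\int_\Om\FF_0{:}\bm\Phi(0),\\
&\int_0^T\!\!\int_\Om u\,\Dt\phi-\kappa\nabla\theta{\cdot}\nabla\phi+\sg{:}\ee(\vv)\phi
=-\int_\Om u(\FF_0,\theta_0)\phi(0).
\end{align*}
\item[\rm(c)] The balance \eqref{kin} holds with ``$\le$'' for a.a.\ $t$.
\end{itemize}
It is a {\rm strong solution} if, in addition,
\begin{equation}\label{reg}
\begin{gathered}
\vv\in H^1(I;L^2)\cap L^2(I;H^2),\qquad
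\FF\in L^\infty(I;H^1)\cap W^{1,\infty}(I;L^2),\\
h(\ee(\vv)),\ \theta\in L^\infty(I;L^2)\cap L^2(I;H^1).
\end{gathered}
\end{equation}
\end{definition}

\begin{theorem}[Existence, regularity and uniqueness]\label{thm}
Let {\rm(A1)--(A5)} hold.
\begin{itemize}
\item[\rm(i)] For $d=2,3$ there is a strong solution on $I$. Its norms in
\eqref{reg} and $\|\FF^{\pm1}\|_{L^\infty}$ are bounded in terms of $M$, $T$,
$\Om$ and the material.
\item[\rm(ii)] This solution satisfies \eqref{kin} and \eqref{tot} for a.a.\ $t$.
If $\theta_0\ge\theta_*>0$, then $\theta\ge\theta_*\exp(-Ct)$ and
\eqref{entropy} holds with ``$\ge$'' in the sense of distributions. There are
bi-Lipschitz homeomorphisms $\yy(t,\cdot)$ of $\overline\Om$ with
$\yy(0,\cdot)={\rm id}$, $\pl_t\yy=\vv(t,\yy)$ and $\FF(t,\yy)=(\nabla\yy)\FF_0$.
\item[\rm(iii)] For $d=2$ it is the only weak solution. Moreover, suppose two
sets of data $(\vv_0,\FF_0,\theta_0,\GR)$ obey the same bound $M$ and have
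distance $\delta$ in $L^2$. Then
\[
\|\vv_1{-}\vv_2\|_{L^\infty(I;L^2)\cap L^2(I;H^1)}
+\|\FF_1{-}\FF_2\|_{L^\infty(I;L^2)}
+\|\theta_1{-}\theta_2\|_{L^2(I\times\Om)}\le C\delta^\alpha,
\]
where $C$ and $\alpha>0$ depend only on $M$, $T$, $\Om$ and the material.
\end{itemize}
\end{theorem}

\subsection{Formal estimates}

Write $\ee=\ee(\vv)$. For smooth solutions of \eqref{sys-F},
\begin{align}
&\tfrac12\Dt|\FF|^2=\ee{:}\FF\FF^\top,\qquad
\tfrac12\Dt|\FF^{-1}|^2=-\ee{:}\FF^{-\top}\FF^{-1},\label{kinem1}\\
&\tfrac12\Dt|\nabla\FF|^2=\ee{:}\pl_j\FF\,\pl_j\FF^\top
-e_{jl}\,\pl_j\FF{:}\pl_l\FF+(\pl_j\nabla\vv)\FF{:}\pl_j\FF .\label{kinem2}
\end{align}
Since $|\ee|<K$, \eqref{kinem1} confines $\FF$ to a compact set
$\mathcal K\subset\GL$. On $\mathcal K\times[0,\infty)$, (A1) and (A2) give
\begin{equation}\label{bounds}
|\TT|+|\TT_\FF|+(1{+}\theta)|\TT_\theta|\le C,\quad
|u|+|u_\FF|\le C(1{+}\theta),\quad C^{-1}\le c,\varrho,\V\le C .
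\end{equation}
These bounds also hold on a compact neighbourhood of $\mathcal K$, so they imply
the corresponding Lipschitz estimates on $\mathcal K$. Next, the identity
$\pl_j\pl_lv_i=\pl_je_{il}+\pl_le_{ij}-\pl_ie_{jl}$ shows that
\begin{equation}\label{hess}
|\nabla^2\vv|\le3|\nabla\ee| .
\end{equation}
By \eqref{kinem2}, the growth of $\|\nabla\FF\|$ is thus governed by
$\|\nabla\ee\|$. The momentum equation bounds $\|\nabla\ee\|$ linearly by
$\|\nabla\FF\|$, up to integrable terms, and this closes the estimate. The next
two lemmas supply the pointwise and the logarithmic inequalities that we need.

\begin{lemma}\label{lem-zeta}
Put $\mathfrak q_E(H)=\zeta''(E)[H,H]+|H|^2$. For $|E|<K$ we have
\begin{gather}
h^2\ge C^{-1}(K-|E|)^{-a},\qquad|\zeta'|\le Ch^{7/3},\qquad|\zeta''|\le Ch^{8/3},\label{z1}\\
|\zeta'|\,|H|^2+h^{-2}(\zeta'{:}H)^2\le C\,\mathfrak q_E(H).\label{z2}
\end{gather}
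Moreover, with
$\mathfrak m=(\zeta'(E_1)-\zeta'(E_2)){:}(E_1-E_2)+|E_1-E_2|^2$,
\begin{equation}\label{z3}
|\zeta'(E_1){:}E_1-\zeta'(E_2){:}E_2|\le C\big(h(E_1)+h(E_2)\big)^{4/3}\mathfrak m^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities \eqref{z1} and \eqref{z2} are clear when $r=|E|$ stays away
from $K$. Near $K$, the functions $h^2$, $z'$ and $z''$ are comparable to
$(K-r)^{-a}$, $(K-r)^{-a-1}$ and $(K-r)^{-a-2}$. The Hessian $\zeta''$ has the
eigenvalue $z''$ in the direction of $E$, and $z'/r$ in the orthogonal
directions. As $a\ge6$, both claims follow.

The derivative of $\zeta'(E){:}E$ in the direction $H$ is
$\zeta''[E,H]+\zeta'{:}H$. By the Cauchy--Schwarz inequality, \eqref{z1} and
\eqref{z2}, it is bounded by $Ch^{4/3}\mathfrak q_E(H)^{1/2}$. Integrate this
along the segment from $E_2$ to $E_1$, with $H=E_1-E_2$. There
$h\le h(E_1)+h(E_2)$ by convexity of $\zeta$, and the mean of
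$\mathfrak q_E(H)$ is $\mathfrak m$.
\end{proof}

Interpolating between $L^2$ and $L^6\supset H^1$, we also record that
\begin{equation}\label{interp}
\|h\|_{14/5}^{7/3}\le\|h\|^{4/3}\|h\|_6,\qquad
\|h\|_3^{8/3}\le\|h\|^{4/3}\|h\|_6^{4/3},\qquad
\|h\|_4^{4/3}\le\|h\|^{1/3}\|h\|_6 .
\end{equation}

\begin{lemma}\label{lem-log}
The function $\omega(s)=s\ln(3+1/s)$ is increasing and concave, and
$\omega(s)\ge s$.
\begin{itemize}
\item[\rm(a)] If $d=2$ and $|G|\le C_0$, then
$\|fG\|^2\le C\|f\|_{H^1}^2\,\omega(\|G\|^2)$, with $C$ depending on $C_0$ and $\Om$.
\item[\rm(b)] Let $\Phi\ge0$ be bounded and $0\le m\in L^1(I)$, and suppose
$\Phi(t)\le\eps+\int_0^tm\,\omega(\Phi)$ a.e. Put $\alpha=\exp(-\int_Im)$.
If $\eps^\alpha\le1/6$, then $\Phi\le2\eps^\alpha$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
The properties of $\omega$ follow by differentiation. For (a), let $s=\|G\|^2$
and $p=\ln(3+1/s)>1$. The planar Sobolev inequality
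$\|f\|_{2p}^2\le Cp\|f\|_{H^1}^2$ and H\"older's inequality give
$\|fG\|^2\le Cp\|f\|_{H^1}^2s^{1-1/p}C_0^{2/p}$, and $s^{-1/p}\le\exp(1)$.

For (b) we may assume $\eps>0$. Let $\Psi(t)=\eps+\int_0^tm\,\omega(\Phi)$ and
$\ell=\ln(3+1/\Psi)$. Then $\Psi'\le m\Psi\ell$, so $\ell'\ge-m\ell$. Hence
$3+1/\Psi\ge\eps^{-\alpha}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Steps 1--6 prove (i) and (ii), and Steps 7--9 prove (iii). Constants do not
depend on the approximation index $k$ unless this is indicated.

\medskip\noindent{\it Step 1: the approximate problem.}
Let $V_k$ be the spaces from Lemma~\ref{lem-basis}. We choose
\begin{itemize}
\item[---] $\vv_{0k}\in V_k$ with $\vv_{0k}\to\vv_0$ in $C^1$, and smooth
$\GR_k\to\GR$ in $L^2$;
\item[---] smooth positive $\theta_{0k}\ge\operatorname{ess\,inf}\theta_0$,
constant near $\Ga$, with $\theta_{0k}\to\theta_0$ in $L^2$;
\item[---] delays $0<\tau_k\to0$ with $\tau_k\|\nabla\theta_{0k}\|^2\le1$.
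\end{itemize}
We consider only large $k$, so that $\max|\ee(\vv_{0k})|<K$. Put
$\theta_k(t)=\theta_{0k}$ for $t\le0$, and
$\widetilde\theta_k(t)=\theta_k(t-\tau_k)$. We seek $\vv_k:I\to V_k$, $\FF_k$
and $\theta_k$ with initial values $\vv_{0k}$, $\FF_0$ and $\theta_{0k}$. They
are to solve \eqref{sys-F} and \eqref{heat} classically, with
$\pl_\nn\theta_k=0$, together with
\begin{equation}\label{Gal}
\int_\Om\varrho_k\big(\pl_t\vv_k+(\vv_k{\cdot}\nabla)\vv_k-\GR_k\big){\cdot}\ph
+\big(\TT(\FF_k,\widetilde\theta_k)+\DD(\FF_k,\ee(\vv_k))\big){:}\ee(\ph)=0
\quad\forall\ph\in V_k .
\end{equation}

Suppose the solution is known up to the time $t_j=j\tau_k$. Then
$\widetilde\theta_k$ is known up to $t_{j+1}$. Solving \eqref{sys-F} along
characteristics expresses $\FF_k(t)$ as a locally Lipschitz function of
$\vv_k|_{[0,t]}$. Thus \eqref{Gal} is an ordinary differential equation with
memory on the open set $\{\vv\in V_k:\max|\ee(\vv)|<K\}$, and its mass matrix
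is invertible. By contraction it has a unique local solution, which continues
as long as it stays in a compact subset of this set. Step~5 shows that it does
so up to $t_{j+1}$.

With $\vv_k$ and $\FF_k$ known, \eqref{heat} is a uniformly parabolic scalar
equation with regular coefficients and bounded right-hand side. It has a unique
classical solution up to $t_{j+1}$, see \cite[Ch.~V, \S\S7--8]{LSU}. Since
$\DD{:}\ee\ge0$ and $|\theta\TT_\theta{:}\ee|\le C\theta$, the maximum principle
gives
\begin{equation}\label{pos}
\theta_k\ge\exp(-Ct)\min\theta_{0k}>0 .
\end{equation}
The estimates of $(\vv_k,\FF_k)$ on $[0,t_{j+1}]$ in Steps 2--4 use $\theta_k$
only on $[0,t_j]$, so this induction is not circular. We omit the index $k$
until Step~6.

\medskip\noindent{\it Step 2: deformation and dissipation.}
By \eqref{kinem1}, $|\FF^{\pm1}|\le M\exp(KT)$. Hence \eqref{bounds} holds. Test
\eqref{Gal} by $\vv$ and use \eqref{cont}. Since $|\TT{:}\ee|\le C$ and
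$0\le\zeta(\ee)\le\zeta'(\ee){:}\ee\le\DD{:}\ee$, Gronwall's inequality gives
\begin{equation}\label{est1}
\sup_t\|\vv\|^2+\int\!\!\!\int_\Om\big(\DD{:}\ee+h(\ee)^2\big)\le C .
\end{equation}
Korn's inequality and $|\ee|<K$ then yield
\begin{equation}\label{Korn}
\sup_t\big(\|\vv\|_\infty+\|\nabla\vv\|_p\big)\le C_p\qquad\text{for all }p<\infty .
\end{equation}

\medskip\noindent{\it Step 3: a first estimate of temperature.}
Let $\beta(s)=s/(1+s)$ or $\beta(s)=s$, and put
\[
B(\FF,\theta)=\int_0^\theta\beta(s)\big(c_0-s\varphi_{\theta\theta}(\FF,s)\big)\,{\rm d}s .
\]
By (A2) and concavity of $\beta$, the function $B$ is comparable to
$\theta\beta(\theta)$, and $|B_\FF|\le CB$. Since $B$ is frame indifferent,
$B_\FF\FF^\top$ is symmetric. Therefore
$c\beta(\theta)\Dt\theta=\varrho\,\Dt B-\varrho B_\FF\FF^\top{:}\ee$. Multiplying
\eqref{heat} by $\beta(\theta)$, we obtain
\begin{equation}\label{theta-test}
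\ddt\int_\Om\varrho B+\kappa\int_\Om\beta'(\theta)|\nabla\theta|^2
\le C\int_\Om\varrho B+\int_\Om\beta(\theta)\,\DD{:}\ee .
\end{equation}
For $\beta(s)=s/(1+s)$ the last term is integrable in time by \eqref{est1}.
Hence $\int\|\nabla\ln(1+\theta)\|^2{\rm d}t\le C$. By the choice of $\tau_k$,
\begin{equation}\label{N}
N(t):=1+\|\GR_k\|^2+\|\nabla\ln(1+\widetilde\theta)\|^2
\qquad\text{satisfies}\qquad\int N\,{\rm d}t\le C .
\end{equation}

\medskip\noindent{\it Step 4: the second-order estimate.}
In this step $\TT=\TT(\FF,\widetilde\theta)$ and $h=h(\ee)$. Put
\[
Y=\int_\Om h^2+\tfrac12\V(\FF)\ee{:}\ee,\qquad
\mathfrak d=\sum_j\mathfrak q_\ee(\pl_j\ee),\qquad
\ff=\dv\TT+\varrho\GR_k-\varrho(\vv{\cdot}\nabla)\vv .
\]
From \eqref{bounds}, \eqref{Korn}, \eqref{sys-F} and \eqref{z2} we get
\begin{equation}\label{aux}
\|\ff\|^2+\|\pl_t\FF\|^2\le C(N+\|\nabla\FF\|^2),\qquad|\nabla h|^2\le C\mathfrak d .
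\end{equation}
By Lemma~\ref{lem-bdry}(a), $\TT\nn\parallel\nn$ on $\Ga$. We may therefore
integrate the elastic term in \eqref{Gal} by parts without a boundary
contribution:
\begin{equation}\label{Gal2}
\int_\Om\varrho\,\pl_t\vv{\cdot}\ph+\DD{:}\ee(\ph)=\int_\Om\ff{\cdot}\ph
\qquad\forall\ph\in V_k .
\end{equation}
The choice $\ph=\pl_t\vv$ gives
\[
\int_\Om\varrho|\pl_t\vv|^2+Y'
=\int_\Om\ff{\cdot}\pl_t\vv+\tfrac12(\V'(\FF)\pl_t\FF)\ee{:}\ee ,
\]
and so
\begin{equation}\label{A}
Y'+C^{-1}\|\pl_t\vv\|^2\le C(N+\|\nabla\FF\|^2).
\end{equation}
The choice $\ph=-\Delta\vv\in V_k$ gives
\[
\int_\Om\pl_j\DD{:}\pl_j\ee
=\int_\Om(\varrho\,\pl_t\vv-\ff){\cdot}\Delta\vv+\int_\Ga\DD{:}\pl_\nn\ee .
\]
The integrand on the left is at least $C^{-1}\mathfrak d-C|\nabla\FF|^2$. By
\eqref{hess} and \eqref{aux},
\begin{equation}\label{B0}
\int_\Om\mathfrak d\le C\Big(\|\pl_t\vv\|^2+N+\|\nabla\FF\|^2
+\Big|\int_\Ga\DD{:}\pl_\nn\ee\Big|\Big).
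\end{equation}

To estimate the boundary term, put $q=1+|\zeta'(\ee)|$ and
$\mu=1+|\nabla\vv|$. Lemma~\ref{lem-bdry}, \eqref{Korn} and the trace inequality
for $W^{1,1}(\Om)$ give
\[
\Big|\int_\Ga\DD{:}\pl_\nn\ee\Big|\le C\int_\Ga q\mu
\le C\int_\Om q\mu+\mu|\nabla(\zeta'(\ee))|+q|\nabla^2\vv| .
\]
By Lemma~\ref{lem-zeta} and \eqref{hess},
\[
q\le Ch^{7/3},\qquad
|\nabla(\zeta'(\ee))|\le C|\zeta''(\ee)|^{1/2}\mathfrak d^{1/2}\le Ch^{4/3}\mathfrak d^{1/2},
\qquad q|\nabla^2\vv|\le Ch^{7/6}\mathfrak d^{1/2}.
\]
For any $\eps>0$, the boundary term is thus at most
$\eps\int_\Om\mathfrak d+C_\eps\int_\Om h^{8/3}\mu^2$. By \eqref{Korn},
\eqref{interp} and \eqref{aux},
\[
\int_\Om h^{8/3}\mu^2\le\|h\|_3^{8/3}\|\mu\|_{18}^2
\le CY^{2/3}\Big(Y+\int_\Om\mathfrak d\Big)^{2/3}.
\]
Since $Y\ge|\Om|$, Young's inequality turns \eqref{B0} into
\begin{equation}\label{B}
\int_\Om\mathfrak d\le C\big(\|\pl_t\vv\|^2+N+\|\nabla\FF\|^2+Y^2\big).
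\end{equation}

Finally, integrating \eqref{kinem2} and using \eqref{hess} and $|\dv\vv|\le C$,
we find
\begin{equation}\label{C}
\ddt\|\nabla\FF\|^2\le C\|\nabla\FF\|^2+\int_\Om\mathfrak d .
\end{equation}
Add \eqref{C}, twice \eqref{B}, and $\Lambda$ times \eqref{A}, with $\Lambda$
large. This gives
\[
\ddt\big(\Lambda Y+\|\nabla\FF\|^2\big)+\|\pl_t\vv\|^2+\int_\Om\mathfrak d
\le CN+C(1+Y)\big(\Lambda Y+\|\nabla\FF\|^2\big).
\]
Both $N$ and $Y$ have bounded time integrals, by \eqref{N} and \eqref{est1}.
Gronwall's inequality and \eqref{aux} yield
\begin{equation}\label{est2}
\sup_t\big(\|h\|^2+\|\nabla\FF\|^2\big)
+\int\big(\|\pl_t\vv\|^2+\|\nabla^2\vv\|^2+\|\nabla h\|^2\big){\rm d}t\le C .
\end{equation}
By \eqref{sys-F} and \eqref{Korn}, also $\sup_t\|\pl_t\FF\|\le C$.

\medskip\noindent{\it Step 5: continuation and the remaining estimates.}
As $V_k$ is finite-dimensional, $\ee(t,\cdot)$ has a Lipschitz constant $L_k$
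independent of $t$. If $K-|\ee(t,x_0)|=\rho$, then \eqref{z1} and \eqref{est2}
give $\int_\Om(\rho+L_k|x-x_0|)^{-a}{\rm d}x\le C$. Since $a>d$, this bounds
$\rho$ from below by some $\rho_k>0$. Thus $\vv$ stays in a compact subset of
the open set in Step~1, and the approximate solution exists on all of $I$.

By \eqref{z1}, \eqref{interp} and \eqref{est2},
\begin{equation}\label{est3}
\|\DD\|_{L^2(I;L^{6/5})}\le C .
\end{equation}
Now take $\beta(s)=s$ in \eqref{theta-test}. The last term is at most
$\frac\kappa2\|\theta\|_{H^1}^2+C\|\DD\|_{6/5}^2$, so
\begin{equation}\label{est4}
\|\theta\|_{L^\infty(I;L^2)\cap L^2(I;H^1)}\le C .
\end{equation}
Since $|\nabla u|\le C(|\nabla\theta|+(1+\theta)|\nabla\FF|)$, the internal
energy $u$ is bounded in $L^2(I;W^{1,3/2})$. It satisfies \eqref{sys-u}, so
$\pl_tu$ is bounded in $L^2(I;(H^1)^*)$.

\medskip\noindent{\it Step 6: the limit $k\to\infty$.}
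Pass to a subsequence which converges weakly* in all the spaces above. By the
Aubin--Lions--Simon theorem, $\vv_k\to\vv$ uniformly and in $L^2(I;H^1)$,
$\FF_k\to\FF$ in $C(I;L^2)$, and $u_k$ converges in $L^2(I{\times}\Om)$. By
\eqref{bounds},
\[
|\theta_k-\theta_l|\le C|u_k-u_l|+C(1+\theta_l)|\FF_k-\FF_l| .
\]
Hence $\theta_k\to\theta$ in $L^1(I{\times}\Om)$, and also in
$L^2(I{\times}\Om)$ by \eqref{est4}. The same holds for $\widetilde\theta_k$. We
may assume that all these sequences and $\ee(\vv_k)$ converge a.e.

Fatou's lemma, \eqref{z1} and \eqref{est2} show that $|\ee(\vv)|<K$ a.e. Thus
$h(\ee(\vv_k))$, $\zeta'(\ee(\vv_k))$ and $\zeta'(\ee(\vv_k)){:}\ee(\vv_k)$
converge a.e.\ to the corresponding functions of $\ee(\vv)$. By \eqref{est3},
the last two converge weakly in $L^2(I;L^{6/5})$. The elastic stresses converge
boundedly a.e. We can therefore pass to the limit in \eqref{sys-F},
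\eqref{sys-u} and \eqref{Gal}, and \eqref{reg} holds. By
Lemma~\ref{lem-basis}, for a.a.\ $t$,
\begin{equation}\label{mom}
\int_\Om\varrho(\Dt\vv-\GR){\cdot}\ph+\sg{:}\ee(\ph)=0
\qquad\text{for all }\ph\in W^{1,6}\text{ with }\ph{\cdot}\nn=0 .
\end{equation}
Together with \eqref{cont}, this gives the first identity in
Definition~\ref{def}(b). By \eqref{Korn} we may take $\ph=\vv$, which gives
\eqref{kin} and hence \eqref{tot}. This proves (i).

If $\theta_0\ge\theta_*>0$, the lower bound on $\theta$ follows from
\eqref{pos}. The approximations satisfy \eqref{entropy}. Its left-hand side
converges in distributions, and its right-hand side is lower semicontinuous.

The flows $\yy_k$ of $\vv_k$ are diffeomorphisms of $\overline\Om$ with
$\nabla\yy_k=\FF_k(t,\yy_k)\FF_0^{-1}$. Hence $\yy_k$ and their inverses are
uniformly Lipschitz in space and time. A subsequence converges uniformly to a
bi-Lipschitz $\yy$ with $\pl_t\yy=\vv(t,\yy)$. The Jacobians are bounded below,
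so $\FF_k(t,\yy_k)\to\FF(t,\yy)$ in $L^2$. This proves (ii).

\medskip\noindent{\it Step 7: comparison of the mechanical variables.}
Let $(\vv_1,\FF_1,\theta_1)$ be a weak solution. Let $(\vv_2,\FF_2)$ be a limit
of approximations $(\vv_k,\FF_k)$ as in Step~6, solving \eqref{sys-F} and
\eqref{mom} with some temperature $\theta_2$. The data may differ. Put
\[
\ww=\vv_1-\vv_2,\quad\GG=\FF_1-\FF_2,\quad\vartheta=\theta_1-\theta_2,\quad
\Phi_0=\int_\Om\varrho_1|\ww|^2+|\GG|^2,\quad
\mathcal M=\|\ww\|_{H^1}^2+\int_\Om\mathfrak m ,
\]
with $\mathfrak m$ from Lemma~\ref{lem-zeta} for $E_i=\ee(\vv_i)$. By Korn's
inequality, \eqref{Korn} holds for $\vv_1$ too, and
$\mathcal M\le C(\Phi_0+\int_\Om\mathfrak m)$.

We use the renormalization theorem of DiPerna and Lions \cite{DL}: if
$\vv\in L^1(I;W^{1,2})$ and a bounded field $G$ solves $\Dt G=f\in L^1$ weakly,
then $\Dt\gamma(G)=\gamma'(G)f$ weakly for every $\gamma\in C^1$, including the
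initial condition. In case (S) the weak formulation allows us to extend $G$ by
zero, so the theorem holds up to $\Ga$. It shows first that $\varrho_1$
satisfies \eqref{cont} weakly. Applied to
\[
\pl_t\GG+(\vv_1{\cdot}\nabla)\GG=(\nabla\vv_1)\GG+(\nabla\ww)\FF_2-(\ww{\cdot}\nabla)\FF_2 ,
\]
where $(\nabla\vv_1)\GG{:}\GG=\ee(\vv_1){:}\GG\GG^\top$, it also gives
\begin{equation}\label{G}
\big[\|\GG\|^2\big]_0^t\le C\int_0^t\Big(\|\GG\|^2+\|\nabla\ww\|\|\GG\|
+\int_\Om|\nabla\FF_2||\ww||\GG|\Big).
\end{equation}

Test the momentum identity of the first solution on $[0,t]$ by $\vv_k$, and its
continuity equation by $|\vv_k|^2/2$. Let $k\to\infty$. The viscous term
converges because $\sg_1\in L^1$ and $\ee(\vv_k)\to\ee(\vv_2)$ boundedly a.e.
Combining the two identities with Definition~\ref{def}(c), we get for a.a.\ $t$
\[
\Big[\int_\Om\frac{\varrho_1}2|\ww|^2\Big]_0^t
\le\int_0^t\!\!\int_\Om\varrho_1\big(\GR_1-\pl_t\vv_2-(\vv_1{\cdot}\nabla)\vv_2\big){\cdot}\ww
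-\sg_1{:}\ee(\ww).
\]
Put $\ff_2=\GR_2-\pl_t\vv_2-(\vv_2{\cdot}\nabla)\vv_2$. Adding \eqref{mom} for
the second solution, with $\ph=\ww$, we obtain
\begin{multline*}
\Big[\int_\Om\frac{\varrho_1}2|\ww|^2\Big]_0^t
+\int_0^t\!\!\int_\Om(\sg_1-\sg_2){:}\ee(\ww)\\
\le\int_0^t\!\!\int_\Om(\varrho_1-\varrho_2)\ff_2{\cdot}\ww
+\varrho_1(\GR_1-\GR_2){\cdot}\ww-\varrho_1\ww{\cdot}\ee(\vv_2)\ww .
\end{multline*}
By \eqref{bounds}, we have $|\varrho_1-\varrho_2|\le C|\GG|$ and
$(\sg_1-\sg_2){:}\ee(\ww)\ge C^{-1}\mathfrak m-C|\GG|^2-C\vartheta^2$. Put
$b=|\ff_2|+|\nabla\FF_2|\in L^2(I{\times}\Om)$ and add \eqref{G}. This yields
\begin{equation}\label{mech0}
[\Phi_0]_0^t+\frac1C\int_0^t\mathcal M\le C\int_0^t\Big(\Phi_0+\|\vartheta\|^2
+\|\GR_1-\GR_2\|^2+\int_\Om b|\ww||\GG|\Big).
\end{equation}
Now let $d=2$. By Lemma~\ref{lem-log}(a),
\begin{equation}\label{use1}
\int_\Om b|\ww||\GG|\le C\|b\|\,\|\ww\|_{H^1}\,\omega(\|\GG\|^2)^{1/2}.
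\end{equation}
With Young's inequality we conclude that
\begin{equation}\label{mech}
[\Phi_0]_0^t+\frac1C\int_0^t\mathcal M\le C\int_0^t
\Big((1+\|b\|^2)\,\omega(\Phi_0)+\|\vartheta\|^2+\|\GR_1-\GR_2\|^2\Big).
\end{equation}

\medskip\noindent{\it Step 8: regularity of every weak solution for $d=2$.}
Let $(\vv_1,\FF_1,\theta_1)$ be any weak solution. We solve the mechanical
problem again, with the same data and with the temperature prescribed as
$\theta_1$. To this end, choose smooth $\widetilde\theta_k\ge0$ such that
$\ln(1+\widetilde\theta_k)\to\ln(1+\theta_1)$ in $L^2(I;H^1)$ and a.e. Solve
\eqref{Gal} and \eqref{sys-F} with these $\widetilde\theta_k$.

The estimates \eqref{est1}, \eqref{est2} and \eqref{est3} and the continuation
argument use the temperature only through \eqref{N}, which now holds by
construction. As in Step~6, we obtain a limit $(\vv_2,\FF_2)$ which solves
\eqref{sys-F} and \eqref{mom} with $\theta_2=\theta_1$. In \eqref{mech} we then
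have $\vartheta=0$, $\GR_1=\GR_2$ and $\Phi_0(0)=0$. Lemma~\ref{lem-log}(b)
gives $(\vv_1,\FF_1)=(\vv_2,\FF_2)$. In particular,
\begin{equation}\label{hreg}
h(\ee(\vv_1))\in L^\infty(I;L^2)\cap L^2(I;H^1)\qquad\text{and}\qquad
\sg_1\in L^2(I;L^{6/5}).
\end{equation}

\medskip\noindent{\it Step 9: comparison of the temperatures, and conclusion.}
Let the first solution be any weak solution, and let the second be the strong
solution from Step~6, possibly with other data. Put $U=u_1-u_2$ and
$S=\sg_1{:}\ee(\vv_1)-\sg_2{:}\ee(\vv_2)$. Let $Z$ solve $Z-\Delta Z=U$ with
$\pl_\nn Z=0$.

We have $U,\vartheta\in L^2(I{\times}\Om)$, and $S\in L^2(I;L^{6/5})$ by
\eqref{hreg}. The difference of the two equations \eqref{sys-u} therefore shows
that $Z\in L^2(I;H^2)\cap H^1(I;L^2)$, and it may be tested by $Z$:
\begin{equation}\label{Z}
\frac12\ddt\|Z\|_{H^1}^2+\kappa\int_\Om\vartheta U
=\int_\Om\kappa\vartheta Z+(U\vv_1+u_2\ww){\cdot}\nabla Z+SZ .
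\end{equation}
By \eqref{bounds}, $U=\bar c\,\vartheta+R$, where $C^{-1}\le\bar c\le C$ and
$|R|\le C(1+\theta_2)|\GG|$. Put
$\bar h=h(\ee(\vv_1))+h(\ee(\vv_2))$. Then \eqref{z3} and H\"older's inequality
give
\[
\|S\|_{6/5}\le C\big(\|\bar h\|_4^{4/3}\mathcal M^{1/2}+\|\GG\|+\|\vartheta\|\big),
\qquad\|u_2\ww\|\le C\|1+\theta_2\|_{H^1}\mathcal M^{1/2}.
\]
The function $m_0=1+\|\bar h\|_4^{8/3}+\|1+\theta_2\|_{H^1}^2$ belongs to
$L^1(I)$, by \eqref{interp} and \eqref{hreg}. Since $\|Z\|_6\le C\|Z\|_{H^1}$,
we deduce from \eqref{Z} that, for every $\eps>0$,
\begin{equation}\label{therm}
\ddt\|Z\|_{H^1}^2+\frac1C\|\vartheta\|^2
\le\eps\mathcal M+C_\eps m_0\|Z\|_{H^1}^2+C\|(1+\theta_2)\GG\|^2 .
\end{equation}
Here $C$ does not depend on $\eps$. For $d=2$, Lemma~\ref{lem-log}(a) gives
\begin{equation}\label{use2}
\|(1+\theta_2)\GG\|^2\le Cm_0\,\omega(\|\GG\|^2).
\end{equation}

Multiply \eqref{therm} by $\Lambda$, integrate in time, and add \eqref{mech}.
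Choose first $\Lambda$ large, to absorb $\|\vartheta\|^2$, and then $\eps$ small,
to absorb $\mathcal M$. For $\Phi=\Phi_0+\Lambda\|Z\|_{H^1}^2$ we obtain
\begin{equation}\label{final}
\Phi(t)+\frac1C\int_0^t\big(\mathcal M+\|\vartheta\|^2\big)
\le\Phi(0)+C\|\GR_1-\GR_2\|_{L^2(I\times\Om)}^2+\int_0^tm\,\omega(\Phi),
\end{equation}
where $m=C(m_0+\|b\|^2)\in L^1(I)$. If the data agree, Lemma~\ref{lem-log}(b)
gives $\Phi=0$, and then $\vartheta=0$. This is uniqueness.

In general, both solutions are now known to be those of part (i). All
constants and $\int_Im$ are therefore bounded in terms of $M$. Moreover,
\[
\|Z(0)\|_{H^1}\le C\|U(0)\|_{6/5}\le C\big(\delta+\|\GG(0)\|_3\big)\le C\delta^{2/3},
\]
so the first two terms on the right of \eqref{final} are at most
$C\delta^{4/3}$. For small $\delta$, Lemma~\ref{lem-log}(b) and \eqref{final}
give the estimate in (iii). For the other values of $\delta$ it follows from
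(i). \qed

\begin{remark}[{\sl Uniqueness in three dimensions}]\label{rem-3D}
When both solutions are strong, Step~8 is not needed, and $d=2$ is used only in
\eqref{use1} and \eqref{use2}. For $d=3$, the solution from Step~6 is therefore
unique among strong solutions in the following two cases.

(a) It satisfies $b\in L^2(I;L^3)$ and $\theta\in L^2(I;L^\infty)$. Then
H\"older's and Sobolev's inequalities replace Lemma~\ref{lem-log}(a).

(b) The data are independent of $x_3$ in case (P), or they are axisymmetric in
a body of revolution whose closure does not meet the axis. Take for $V_k$ sums
of whole eigenspaces, and approximate the data symmetrically. The approximate
problem is uniquely solvable, so the limit inherits the symmetry. Then $b$ and
$\theta_2$ are functions of two space variables. Lemma~\ref{lem-log}(a) on each
cross-section and Jensen's inequality for $\omega$ give \eqref{use1} and
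\eqref{use2}. The competing solution need not be symmetric.
\end{remark}

\section{Examples}\label{sec-ex}

\begin{example}[{\sl Linear viscosity below a threshold}]
Fix $0<K_0<K$. Let $z''(r)=\chi(r)(K-r)^{-8}$, where $\chi\ge0$ is smooth,
vanishes on $[0,K_0]$ and equals $1$ near $K$. Then (A3) holds, and
$\DD=\V(\FF)\ee(\vv)$ wherever $|\ee(\vv)|\le K_0$. One admissible choice of
$\V$ is the Newtonian law
$\V E=2\nu_1E+\nu_2(\operatorname{tr}E)\mathbb I$ with $\nu_1>0$ and
$2\nu_1+d\nu_2>0$. Another is
$\V(\FF)E=2\nu_1\FF\FF^\top E\FF\FF^\top/\det\FF$. It corresponds to the usual
Piola--Kirchhoff viscous stress $\nu_1\FF\,\Dt(\FF^\top\FF)$. Both are
isotropic.
\end{example}

\begin{example}[{\sl Rubber elasticity and thermal expansion}]
Let $W$ and $W_1\ge0$ be smooth and frame indifferent on $\GL$, and let
$\theta_{\rm s}>0$. Then
\[
\varphi(\FF,\theta)=W(\FF)+\frac{\theta}{1+\theta/\theta_{\rm s}}\,W_1(\FF)
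\]
satisfies (A2), because the prefactor is concave and bounded, with decaying
derivatives. The function $W$ may be a neo-Hookean, Mooney--Rivlin, Ogden or
Hencky energy, with any blow-up as $\det\FF\to0$. A neo-Hookean $W_1$ models
entropic elasticity for $\theta\ll\theta_{\rm s}$. A positive multiple of
$1/\det\FF$ produces a thermal pressure.
\end{example}

\begin{example}[{\sl Phase transitions}]
Let $\varphi=(1-\lambda(\theta))W_{\rm A}+\lambda(\theta)W_{\rm M}$, where
$W_{\rm A}$ and $W_{\rm M}$ are smooth frame-indifferent energies with any
number of wells. Let $\lambda$ be smooth and constant for large $\theta$. Then
(A2) holds if $c_0>\sup|\theta\lambda''|\,\sup|W_{\rm M}-W_{\rm A}|$. By
Theorem~\ref{thm}, the periodic planar evolution is determined by its data for
all times, although the energy need not be rank-one convex and contains no
interfacial term.
\end{example}

\section{Appendix: the slip boundary}

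\begin{lemma}[Galerkin spaces]\label{lem-basis}
There are nested finite-dimensional spaces $V_k\subset C^\infty(\overline\Om;\R^d)$
with $\Delta V_k\subset V_k$, whose elements satisfy
\begin{equation}\label{slip}
\ww{\cdot}\nn=0\quad\text{and}\quad\ee(\ww)\nn\parallel\nn\qquad\text{on }\Ga .
\end{equation}
Every smooth field satisfying \eqref{slip} is a $C^1$-limit of elements of
$\bigcup_kV_k$. This union is dense in $\{\ph\in W^{1,6}:\ph{\cdot}\nn=0\}$.
\end{lemma}

\begin{proof}
In case (P) take trigonometric polynomials. In case (S), consider the symmetric
form $\int_\Om2\ee(\ww){:}\ee(\ph)-\dv\ww\,\dv\ph$ on the tangential fields in
$H^1$. For $\ph=\ww$ it equals
$\|\nabla\ww\|^2-\int_\Ga\ww{\cdot}(\nabla\nn)\ww$, so it satisfies
G\aa rding's inequality. The associated self-adjoint operator is $-\Delta$ with
the conditions \eqref{slip}. Let $V_k$ be spanned by its first $k$
eigenfunctions.

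At leading order, \eqref{slip} is a Dirichlet condition for the normal component
and a Neumann condition for the tangential ones. It therefore satisfies the
complementing condition of \cite{ADN}. Consequently the eigenfunctions are
smooth, and for large $\lambda$ the operator $\lambda-\Delta$ maps the fields in
$W^{2,6}$ satisfying \eqref{slip} isomorphically onto $L^6$. The eigenfunction
expansion of a field in $C_c^\infty(\Om)$ converges in every $H^m$. Hence
$\bigcup_kV_k$ is dense in $L^6$, and thus also among the fields in
$W^{2,6}\subset C^1$ satisfying \eqref{slip}.

Finally, let $\ph$ be smooth and tangential. Let $\bm b$ be a smooth extension
of the tangential part of $\ee(\ph)\nn$, and let $s$ be the signed distance to
$\Ga$, with $\nabla s=\nn$. Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=0$ and
$\chi'(0)=1$. The fields $\ph-2\eps\chi(s/\eps)\bm b$ satisfy \eqref{slip} and
converge to $\ph$ in $W^{1,6}$ as $\eps\to0$.
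\end{proof}

\begin{lemma}[Stresses on the boundary]\label{lem-bdry}
Assume {\rm(S)} and {\rm(A5)}. Let $\vv$ be continuous in time with values in
$V_k$, let $|\ee|<K$ for $\ee=\ee(\vv)$, and let $\FF$ solve \eqref{sys-F} with
$\FF(0)=\FF_0$. Then the following holds on $\Ga$.
\begin{itemize}
\item[\rm(a)] $\TT(\FF,\theta)\nn\parallel\nn$ for every $\theta$, and
$\DD(\FF,\ee)\nn\parallel\nn$.
\item[\rm(b)] $|A{:}\pl_\nn\ee|\le C|A|(|\vv|+|\nabla\vv|)$ for every symmetric
$A$ with $A\nn\parallel\nn$. The constant depends only on $\Ga$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Follow a trajectory of $\vv$ on $\Ga$. Put $L=\nabla\vv$,
$\lambda=\nn{\cdot}L\nn$ and $\bm B=\FF\FF^\top$. The normal to a material
surface obeys $\Dt\nn=-L^\top\nn+\lambda\nn$. Since $\ee\nn=\lambda\nn$, this
also reads $\Dt\nn=L\nn-\lambda\nn$. From $\Dt\bm B=L\bm B+\bm BL^\top$ we get
\[
\Dt(\bm B\nn)=(L+\lambda\mathbb I)\bm B\nn .
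\]
If $\Dt\gamma=2\lambda\gamma$, then $\gamma\nn$ solves the same linear equation.
So the relation $\bm B\nn\parallel\nn$ persists from $t=0$.

The reflection $Q=\mathbb I-2\nn\otimes\nn$ therefore commutes with $\bm B$, and
also with $\ee$. It follows that $R=\FF^{-1}Q\FF$ is orthogonal, with
$\det R=\det Q$ and $Q\FF R=\FF$. By isotropy, $Q$ commutes with $\TT$ and with
$\V(\FF)\ee$. Finally, $\zeta'(\ee)$ is a multiple of $\ee$.

(b) Fix $x_0\in\Ga$, and choose coordinates in which $\nn(x_0)$ is the $d$-th
unit vector. Let $i,j<d$. Write $O$ for any quantity bounded by
$C(|\vv|+|\nabla\vv|)$ at $x_0$. If a smooth function $f$ vanishes on $\Ga$,
then $\pl_if=0$ and $|\pl_i\pl_jf|\le C|\pl_df|$ at $x_0$. Applying this to
$\vv{\cdot}\nn$ and to the tangential part of $\ee\nn$ gives
\[
\pl_i\pl_jv_d=O\qquad\text{and}\qquad\pl_je_{id}=O .
\]
Hence $\pl_de_{ij}=\pl_ie_{jd}+\pl_je_{id}-\pl_i\pl_jv_d=O$. Since
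$\Delta\vv\in V_k$ is tangential, also
$\pl_de_{dd}=-\sum_{i<d}\pl_i^2v_d=O$. The remaining components $\pl_de_{id}$
are multiplied by $A_{id}=0$.
\end{proof}

\end{document}
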